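# Exact Counting of Fermion Zero Modes on Cosmic Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

The index theorem of Davis, Davis and Perkins gives lower bounds on the numbers of left and right moving fermion zero modes on a cosmic string. We prove that these bounds are the exact numbers for almost all complex Yukawa couplings. This holds on any given axisymmetric local string with a diagonal gauge field, and for any irreducible pattern of couplings which makes the fermions massive in the vacuum. We also bound the excess at the remaining couplings. For a class of mass matrices which includes the one-generation seesaw and the supersymmetric $F$-term string, we show that there are no exceptional couplings at all. In contrast, the formula can fail on an open set of real mass matrices. We derive a correction which depends on the signature of the vacuum mass matrix.

## 1 Introduction

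Fermion zero modes allow a cosmic string to carry a current [1], and a current can support a string loop to form a vorton [2]. To show that a particle physics model avoids these effects, we need an upper bound on its number of zero modes.

The modes of a single fermion were found by Jackiw and Rossi [3]. The index theorems of refs. [4, 5] give the difference $N_L-N_R$ between the numbers of left and right movers. Davis, Davis and Perkins [6] obtained separate expressions for $N_L$ and $N_R$, which are developed and applied in the thesis of Davis [7]. Their method counts the solutions which are acceptable at small $r$ and at large $r$, and assumes that these two spaces have the smallest possible intersection. Without this assumption the expressions are only lower bounds. Brax et al. [8] extended the method to gravitating strings and massless fermions, and noted the same limitation. Particular neutrino mass matrices have been studied by other means [9, 10], but we know of no proof of equality for a general mass matrix.

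The assumption is not automatic. Once the string is given, only finitely many couplings can be varied, and gauge invariance sets many of them to zero. We will prove that the remaining couplings are always enough to remove any extra modes, provided they are allowed to be complex.

In section 2 we review the lower bound and derive an upper bound. In section 3 we prove that the lower bound is exact for almost all couplings. Section 4 shows how the count changes for real mass matrices, and section 5 gives mass matrices for which it is always exact. We apply the results to $SO(10)$ and supersymmetric strings in section 6, and summarise them in section 7.

## 2 Zero Mode Index

### 2.1 Radial Equations

Consider $n$ two-component fermions on a straight string. In the conventions of ref. [7], the zero modes solve

$$
e^{i\theta}\Big(\partial_r+\frac ir\partial_\theta+eA_\theta\Big)\psi^L+M\psi^{L*}=0,\qquad
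e^{-i\theta}\Big(\partial_r-\frac ir\partial_\theta-eA_\theta\Big)\psi^R-M\psi^{R*}=0 .
\tag{1}
$$

We take the gauge field to be diagonal in a basis of fermions with charges $q_\alpha$, and write

$$
M_{\alpha\beta}=C_{\alpha\beta}(r)e^{i(q_\alpha+q_\beta)\theta},\qquad
C_{\alpha\beta}=y_{\alpha\beta}f_{\alpha\beta}(r),\qquad
Q(r)=\mathrm{diag}(q_\alpha)-reA_\theta .
\tag{2}
$$

The string is specified by the real diagonal matrix $Q$ and the profiles $f_{\alpha\beta}=f_{\beta\alpha}$. We assume that these are continuous for $r\ge0$, and that $Q_\alpha=q_\alpha+O(r)$ at small $r$. At large $r$ we assume that $Q$ and $f_{\alpha\beta}-1$ are $O(e^{-\kappa r})$ for some $\kappa>0$. The symmetric matrix of couplings $y$ is then the vacuum mass matrix, and we require $\det y\neq0$.

The *texture* is the graph $G$ with a vertex for each fermion and an edge for each allowed coupling. A diagonal entry of $y$ is a loop. Disconnected parts can be treated separately, so we take $G$ to be connected. There are two cases.

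- For a *Dirac* texture, the fermions form two classes of equal size and every edge joins different classes.
- For a *Majorana* texture, $G$ contains an odd cycle, where a loop counts as a cycle of length one. The $q_\alpha$ are then all integers or all half integers.

Substituting

$$
\psi^L_\alpha=r^{-1/2}e^{i(q_\alpha-\frac12)\theta}\left(u_\alpha e^{il\theta}+v^*_\alpha e^{-il\theta}\right)
$$

into (1) gives an equation for $x=(u,v)$,

$$
x'=Ax,\qquad A=W-B,\qquad
W=\frac1r\begin{pmatrix}Q+l&0\\0&Q-l\end{pmatrix},\qquad
B=\begin{pmatrix}0&C\\C^*&0\end{pmatrix}.
\tag{3}
$$

Here $l$ takes the values which make $\psi^L$ single valued. In the Dirac case we keep only $u_\alpha$ for the first class and $v_\alpha$ for the second. Thus $x$ has $2k$ components, with $k=n$ for Majorana and $k=n/2$ for Dirac textures. The matrix $A$ is Hermitian, and the right movers obey the adjoint equation $\xi'=-A\xi$.

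Let $N_{L,R}(l)$ be the complex dimensions of the spaces of solutions in $L^2(dr)$. As in ref. [7], the numbers of real zero modes are $\sum_lN_{L,R}(l)$ in the Majorana case, where $l$ and $-l$ are conjugate, and $2\sum_lN_{L,R}(l)$ in the Dirac case.

### 2.2 Lower and Upper Bounds

At small $r$, Levinson's theorem [11] gives a basis of solutions $r^{\gamma_i}(e_i+o(1))$. The exponents $\gamma_i=q_\alpha\pm l$ are half integers. The solutions which are normalisable there form a space $\mathcal R$, spanned by those with $i$ in the set $S=\{i:\gamma_i>0\}$.

At large $r$, the limit $A(\infty)$ has $k$ positive and $k$ negative eigenvalues. The normalisable solutions decay exponentially and form a $k$-dimensional space $\mathcal D$. Their values at $r$ span a plane which tends to the negative eigenspace of $A(\infty)$. Both $\mathcal R$ and $\mathcal D$ depend real analytically on $y$. These are standard properties of exponential dichotomies [12].

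The left movers form $\mathcal R\cap\mathcal D$. Since $\xi^\dagger x$ is constant, the right movers form $(\mathcal R+\mathcal D)^\perp$. Writing $\nu(l)=|S|-k$ and $[s]_+=\max(s,0)$, we have

$$
N_L(l)=[\nu(l)]_++\delta(l),\qquad N_R(l)=[-\nu(l)]_++\delta(l),\qquad 0\le\delta(l)\le k .
\tag{4}
$$

Dropping $\delta$ and summing over $l$ gives the expressions of refs. [6, 7],

$$
N^0_L=2\sum_j\,[q^+_j+q^-_j]_+,\qquad N^0_R=2\sum_j\,[-q^+_j-q^-_j]_+ .
\tag{5}
$$

The $q_j^+$ are in decreasing order and the $q^-_j$ in increasing order. In the Majorana case they are the positive and negative charges, with the shorter list padded by zeros. In the Dirac case they are the charges of the two classes.

We can restrict the excess $\delta$ without knowing the mass matrix. Let $\Delta$ be the supremum over $r$ of $\max_\alpha Q_\alpha-\min_\alpha Q_\alpha$. Define $\bar Q=\frac12(\max_\alpha Q_\alpha+\min_\alpha Q_\alpha)$ and $h=\exp(-2\int_1^r\bar Q\,ds/s)$. The mass terms cancel in

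$$
\left[h\left(|u|^2-|v|^2\right)\right]'=\frac{2h}r\left[u^\dagger(l+Q-\bar Q)u+v^\dagger(l-Q+\bar Q)v\right].
$$

If $|l|>\Delta/2$, the right hand side has a strict sign for any non-zero solution. If $\bar Q(0)\le0$, the quantity being differentiated vanishes at both ends for a zero mode, so $N_L(l)=0$. If $\bar Q(0)\geq0$, the same argument applied to the adjoint equation gives $N_R(l)=0$. In either case $\delta(l)=0$. At most $\Delta+1$ values of $l$ remain, so for all couplings

$$
N^0_{L,R}\le N_{L,R}\le N^0_{L,R}+n(\Delta+1).
\tag{6}
$$

## 3 Zero Modes for Generic Yukawa Couplings

We now fix the string and the texture, and show that $\delta(l)=0$ for almost all $y$. The condition $\delta(l)>0$ is the vanishing of certain real analytic minors. The set of complex $y$ with the given texture and $\det y\ne0$ is connected. It is therefore enough to find one $y$ with $\delta(l)=0$ for each $l$. We will find it among small real matrices.

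### 3.1 Small Couplings

For real $y$ the coefficients of (3) are linear in $y$. In sections 3.1–3.4 we continue this dependence analytically, so that $y$ may be complex but is never conjugated.

Call (3) with $Q=0$ and $f_{\alpha\beta}=1$ the exterior equation. If $y$ is small, its fundamental matrix $\Phi$ and the inverse $\Phi^{-1}$ are $O(e^{\kappa r/4})$. For a solution $x$ of (3), the vector $\Phi^{-1}x$ then obeys a linear equation with coefficients of order $e^{-\kappa r/2}$. Hence it has a limit at infinity.

This identifies the solutions of (3) with exterior solutions, holomorphically in $y$. Corresponding solutions differ by $O(e^{-\kappa r/4})$, so decaying solutions correspond to decaying solutions. All the information about the core is now contained in a subspace $\mathcal R(y)$ of the exterior solutions, which is holomorphic near $y=0$.

Suppose $y$ has distinct non-zero eigenvalues $c_j$. The exterior solutions then split into $k$ planes $E_j$. There is one for each eigenvalue in the Majorana case, and one for each pair $\pm c_j$ in the Dirac case. For real $y$ we have $\mathcal D=\bigoplus_j L_j$, where the line $L_j\subset E_j$ is spanned by

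$$
\sqrt r\left(K_{l-\frac12}(\mu_jr)\,w^u_j,\;K_{l+\frac12}(\mu_jr)\,w^v_j\right).
\tag{7}
$$

Here $\mu_j=|c_j|$, and $(w_j^u,w_j^v)$ is the eigenvector of $B(\infty)$ with eigenvalue $\mu_j$. Unlike $\mathcal R$, these lines are multivalued when $y$ is continued. We will use this difference to show that $\mathcal R$ cannot always meet $\mathcal D$ in too large a subspace.

### 3.2 Permutations of the Vacuum Masses

Define a *circuit* to be a path along which the eigenvalues stay distinct, running from $y$ to $JyJ$ for some diagonal matrix of signs $J$. Changing the signs of the fields by $J$ returns us to the original problem, with the eigenvalues permuted. By rescaling and slightly displacing a circuit, we can keep $y$ small and invertible.

The resulting permutations form a group $H$. It contains the corresponding group for any texture obtained by deleting edges, provided that texture still has distinct eigenvalues. We will use two observations.

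First, if $H$ is transitive then no component of any eigenvector vanishes identically. This is because each component is non-zero for at least one eigenvector.

Second, if a Majorana texture has $H=S_n$, then no ratio $c_i/c_j$ with $i\ne j$ is constant. Otherwise exchanging $c_i$ and $c_j$ would show that the ratio is $-1$, and the same would hold for any two eigenvalues. This forces $n=2$ and $\operatorname{tr}y\equiv0$, but a Majorana texture with two fields has a loop.

A non-zero term in $\det y$ divides the vertices into disjoint blocks. Since even cycles can be broken up, we may take each block to be an odd cycle or a pair joined by an edge. We now determine $H$ in four steps.

**(i) Dirac textures.** The blocks are pairs and the eigenvalues are $\pm\mu_j$. Start with only the pair couplings non-zero, and give them distinct but nearly equal positive values $m_j$. Multiplying $m_j$ by $e^{i\varphi}$, with $0\le\varphi\le\pi$, is a circuit which exchanges $\pm\mu_j$. If we turn on a coupling $\eta$ between pairs $i$ and $j$, then

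$$
(\mu_i\pm\mu_j)^2=(m_i\pm m_j)^2+\eta^2 .
$$

Taking $\eta$ around $\sqrt{-1}\,(m_i-m_j)$ exchanges $\mu_i$ and $\mu_j$. Since $G$ is connected, $H$ contains all permutations of the pairs, as well as the exchange within each pair.

**(ii) Majorana textures whose blocks are all pairs.** Keep a spanning tree which contains the pairs, and one further coupling $\eta$ which completes an odd cycle. Join two eigenvalues whenever their transposition is in $H$. The group permutes the components of this graph. By (i), either the graph is connected and $H=S_n$, or there are at least two components and they are the pairs.

In the second case, the sum $\sum(c+c')^2$ over the pairs is single valued, locally bounded and homogeneous of degree two. It is therefore a quadratic polynomial. It is non-negative for real $y$ and vanishes at $\eta=0$, so it equals $\lambda\eta^2$ for a constant $\lambda$.

We can also find $\lambda$ by first order perturbation theory. Let $w_j$ be the unit eigenvector of the tree with eigenvalue $+\mu_j$.

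- If $\eta$ joins distinct vertices $\alpha$ and $\beta$, then $\lambda=\sum_j(4w_{j\alpha}w_{j\beta})^2$. This is zero when the pairs are decoupled, and positive for generic real tree couplings.
- If $\eta$ is a loop at $\alpha$, then $\lambda=\sum_j(2w_{j\alpha}^2)^2$, while $\sum_j2w_{j\alpha}^2=1$. This gives $\lambda=1$ when the pairs are decoupled, and $\lambda<1$ for generic real tree couplings.

Both contradict the constancy of $\lambda$, so $H=S_n$.

**(iii) A single odd cycle.** A loop is trivial. For a longer cycle, set the two couplings at one vertex to zero. By (i), $H$ contains a subgroup which fixes one eigenvalue, is transitive on the others, and includes a transposition.

If all of $H$ fixed that eigenvalue, it would be a linear function of $y$ invariant under every $J$. It would then vanish, contradicting $\det y\not\equiv0$. So $H$ is doubly transitive and contains a transposition, which gives $H=S_n$.

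**(iv) Other Majorana textures.** Start with an odd block and attach the remaining blocks one at a time, each by a single edge. Suppose the part already built has eigenvalues $c_i$ and the full symmetric group. The new block, with eigenvalues $d_j$, also has the full symmetric group.

By the second observation, we can choose generic real couplings and scale the new block so that $d_1=c_1$, with no other coincidences. Now set $d_1=c_1+\zeta$ and turn on the joining coupling $\eta$. The squared difference of the two nearly equal eigenvalues is

$$
\zeta^2+4w^2\tilde w^2\eta^2+\text{higher order terms},
$$

where $w$ and $\tilde w$ are the eigenvector components at the ends of the edge. These are non-zero by the first observation. For small $\zeta\ne0$ this expression has a simple zero in $\eta$. Encircling it gives a transposition linking the two sets of eigenvalues, so the combined group is symmetric.

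We have shown that $H=S_n$ for every Majorana texture, and that $H$ is transitive on the planes $E_j$ for every texture.

### 3.3 Dirac Masses and Integer Charges

First replace the $L_j$ by arbitrary lines $\ell_j\subset E_j$. Let $d$ be the least dimension of $\mathcal K=\mathcal R\cap\bigoplus_j\ell_j$ as $y$ and the lines vary. With the planes labelled, these parameters form a connected complex manifold, so $d$ is also the generic dimension.

Suppose $d>[\nu]_+$. Then $\mathcal K$ is non-zero, and so is the space $\mathcal X$ of linear functionals which vanish on $\mathcal R+\bigoplus_j\ell_j$. The set of $j$ for which $\mathcal K$ generically has a non-zero component in $E_j$ is invariant under $H$. It therefore contains every $j$. In the same way, $\mathcal X$ is generically non-zero on every $E_j$.

At a generic point, replace $\ell_1$ by a different line in $E_1$. Some element of $\mathcal X$ is non-zero on the new line. Any vector in the new intersection must therefore have zero component in $E_1$. The new intersection is thus a proper subspace of $\mathcal K$, contradicting the definition of $d$. Hence

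$$
d=[\nu]_+ .
\tag{8}
$$

To pass to the physical lines, we need lines $L_j'\neq L_j$ such that circuits can replace any chosen set of the $L_j$ by the $L'_j$, leaving the rest unchanged.

For Dirac textures the first circuits of step (i) do this. They send $\mu_j$ to $e^{i\pi}\mu_j$, which turns (7) into a growing solution.

For Majorana textures with integer charges, the orders of the Bessel functions in (7) are integers. Winding $c_j$ around zero a non-zero number of times then adds a non-zero multiple of a growing solution to (7).

Consider the closed loops which return each eigenvalue to itself. Their winding vectors form a lattice in $\mathbb Z^n$ which is invariant under $S_n$. It contains $(1,\dots,1)$, from an overall phase rotation of $y$. For $n\ge2$ it also contains a non-constant vector, because the non-constant algebraic function $c_1/c_2$ winds around some such loop. The lattice therefore has full rank, and contains a non-zero multiple of each coordinate vector. This supplies the $L_j'$.

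Now form a matrix whose columns are a basis of $\mathcal R$ and one vector from each line. Suppose $\delta(l)>0$ on an open set of small real $y$. Then all the maximal minors of this matrix vanish there, and they continue to vanish along every circuit.

Each minor is either linear in the column from $E_j$ or independent of it. Since it vanishes for all choices of $L_j$ or $L_j'$, it vanishes for arbitrary lines. This contradicts (8). Thus $\delta(l)=0$ for some $y$ in both cases.

### 3.4 Half Integer Charges

The remaining case is a Majorana texture with half integer charges. Here $l$ is an integer, and we may take $l\ge0$. The solutions (7) contain no logarithms, and circuits need not change the lines independently. We use a further argument.

For an eigenvalue $c$, a basis of exterior solutions is

$$
\phi_a=c^{\frac12-l}\sqrt r\left(I_{l-\frac12}(cr),\,-I_{l+\frac12}(cr)\right),\qquad
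\phi_b=c^{\frac12+l}\sqrt r\left(-I_{\frac12-l}(cr),\,I_{-\frac12-l}(cr)\right).
$$

Both are entire in $c$. At $c=0$ they are non-zero multiples of $(r^l,0)$ and $(0,r^{-l})$. Replacing $c$ by the matrix $y$, the general exterior solution is $\phi_a(y)a+\phi_b(y)b$, with $a,b\in\mathbb C^n$.

For real $y$, let $w_j$ be orthonormal eigenvectors, and let $\sigma_\pm$ be the numbers of positive and negative eigenvalues. Expressing (7) in this basis shows that $\mathcal D$ is given by

$$
a=\Theta b,\qquad \Theta=\sum_j\epsilon_j\,c_j^{2l}\,w_jw_j^T,\qquad \epsilon_j=\operatorname{sgn}c_j .
\tag{9}
$$

Define the disjoint sets $P_+=\{\alpha:q_\alpha>l\}$ and $P_-=\{\alpha:q_\alpha<-l\}$. At $y=0$ equation (3) is diagonal, so $\mathcal R(0)$ consists of the $(a,b)$ for which $a$ vanishes on $P_-$ and $b$ is supported on $P_+$. Also, reversing the sign of $v$ in (3) shows that $\mathcal R(-y)$ is the image of $\mathcal R(y)$ under $b\to-b$.

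**The weak coupling limit.** Replace $y$ by $ty$ and rescale $a$, defining

$$
\mathcal R_t=\{(t^{-2l}a,\,b):(a,b)\in\mathcal R(ty)\}.
$$

In these variables $\mathcal D$ is given by (9) for all $t>0$.

The Plücker coordinates of $\mathcal R_t$ are Laurent series in $t$ whose coefficients are polynomials in $y$. For generic $y$ there is therefore a limit $\hat{\mathcal R}$ as $t\to0$. It is rational in $y$ and covariant under the sign changes $J$. Since $2l$ is even, $\mathcal R_{-t}$ is the image of $\mathcal R_t$ under $b\to-b$. The limit is invariant under this map, so

$$
\hat{\mathcal R}=\{(a,b):U^Ta=0,\ b\in V\}
$$

for some subspaces $U,V\subset\mathbb C^n$, with $\dim V-\dim U=\nu$. We use the same letters for matrices whose columns are bases of these subspaces.

If $b\in V$, then $(0,b)$ is a limit of vectors $(a_t,b_t)\in\mathcal R_t$. Since $(t^{2l}a_t,b_t)\in\mathcal R(ty)$, it follows that $(0,b)\in\mathcal R(0)$. Thus $V$ is supported on $P_+$. The same argument applied to annihilators shows that $U$ is supported on $P_-$. Hence

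$$
U^TV=0,\qquad \dim U\le|P_-|,\qquad\dim V\le|P_+| .
\tag{10}
$$

The dimension of an intersection cannot increase under a small perturbation. So, at the couplings $ty$ with $t>0$ small,

$$
N_L(l)\le\dim V-\operatorname{rank}(U^T\Theta V).
\tag{11}
$$

**The rank.** Let $p=\min(\dim U,\dim V,\sigma_+,\sigma_-)$. Suppose the rank in (11) is less than $p$ on an open set of real $y$. Since $H=S_n$, it remains less than $p$ when the signs $\epsilon_j$ are rearranged in any way.

Write $U$ and $V$ in the basis $w_j$. Each has some set of $p$ independent rows. Because $H=S_n$, every set of $p$ rows is independent for generic $y$. (Symmetric Galois groups are used in this way in ref. [13].)

Fix a generic real $y$. Choose $p$ columns $U_0$ of $U$ and $p$ columns $V_0$ of $V$, such that the first $p$ rows of each are independent. By the Cauchy–Binet formula,

$$
F(z)=\det\left[U_0^T\,\mathrm{diag}(z_jc_j^{2l})\,V_0\right]=\sum_{|T|=p}F_T\prod_{j\in T}z_j
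$$

is a non-zero polynomial. By assumption, it vanishes at every vector of signs with $\sigma_+$ positive entries.

Choose $p$ disjoint pairs of indices $(i_s,j_s)$, and give the two members of each pair opposite signs. Fix the other signs so that $\sigma_+$ entries are positive, which is possible because $p\le\sigma_\pm$. The alternating sum of $F$ over the $2^p$ orientations of the pairs shows that $(F_T)$ is orthogonal to the coefficient vector of $\prod_s(z_{i_s}-z_{j_s})$.

We now use a theorem of Graver and Jurkat [14]. For $2p\le n$, these coefficient vectors span the space of all $(\chi_T)$ which satisfy $\sum_{j\notin T'}\chi_{T'\cup j}=0$ for every set $T'$ of size $p-1$. Taking orthogonal complements gives

$$
F_T=\sum_{j\in T}g_{T\setminus j}
\tag{12}
$$

for some numbers $g_{T'}$.

On the other hand, put $\rho_j=c_j^{-2l}$, which is positive. By (10), $F$ is unchanged when any multiple of $\rho$ is added to $z$. Therefore

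$$
\sum_{j\notin T'}\rho_jF_{T'\cup j}=0
\tag{13}
$$

for every $T'$. Writing $\rho_T=\prod_{j\in T}\rho_j$, equations (12) and (13) give

$$
\sum_T\rho_T|F_T|^2=\sum_{T'}\rho_{T'}\,g_{T'}^*\sum_{j\notin T'}\rho_jF_{T'\cup j}=0 .
$$

This contradicts $F\not\equiv0$. The rank in (11) is thus at least $p$ for generic real $y$.

Each component of the real set $\det y\neq0$ is invariant under positive scaling, so analyticity extends the bound from small couplings to the whole component. Using (4), (10) and (11), we obtain

$$
\delta(l)\le\big[\min(|P_+|,|P_-|)-\min(\sigma_+,\sigma_-)\big]_+\qquad\text{for almost all real }y .
\tag{14}
$$

Finally, there is an open set of real $y$ with $|\sigma_+-\sigma_-|\le1$. To find it, keep only the couplings within the blocks. A pair has signature zero. A loop, or an odd cycle with one weak edge, has signature $\pm1$, and we can choose these signs to alternate. On this set $\min(\sigma_+,\sigma_-)=\lfloor n/2\rfloor$. Since $P_+$ and $P_-$ are disjoint, (14) gives $\delta(l)=0$.

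### 3.5 Summary

Every case has now been covered, and by section 2.2 only finitely many $l$ need be considered. We have proved the following.

> Fix any string satisfying the assumptions of section 2.1, and any connected texture with $\det y\not\equiv0$. Then $N_L=N_L^0$ and $N_R=N_R^0$ for all complex $y$ with $\det y\ne0$, apart from a proper real analytic subset. In particular, (5) is exact on an open dense set of couplings whose complement has measure zero.

## 4 Real Mass Matrices

The real couplings have measure zero among the complex ones, but they are the relevant ones if CP is conserved. Suppose $C(r)$ is real, the texture is Majorana, and the charges are half integers. Let $n_\pm$ be the numbers of positive and negative charges.

At $l=0$ the combinations $x_\pm=u\pm v$ decouple,

$$
x_\pm'=\left(\frac Qr\mp C\right)x_\pm .
$$

Each equation has $n_+$ regular solutions. The equation for $x_\pm$ has $\sigma_\pm$ decaying solutions. Matching the two equations separately gives

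$$
N_L(0)\ge[n_++\sigma_+-n]_++[n_++\sigma_--n]_+ .
$$

This can exceed the bound from matching them together, $[n_+-n_-]_+$. Taking the difference, we find for every real $y$ that

$$
N_{L,R}\ \ge\ N_{L,R}^0+\tfrac12\big[\,|\sigma_+-\sigma_-|-|n_+-n_-|\,\big]_+ .
\tag{15}
$$

The extra modes are unaffected by small real changes to the couplings, and by any real change to the core. They require no fine tuning within a CP conserving theory. The two-field version of this effect is known for vortices in odd parity superconductors [15].

At $l=0$ the right hand side of (14) equals the correction in (15). The correction is therefore the exact value of $\delta(0)$ for almost all real $y$.

For $l\geq1$, the right hand side of (14) vanishes if at most $\min(\sigma_+,\sigma_-)$ charges exceed $1$, or if at most that many are below $-1$. In either case (15) is an equality for almost all real $y$. This includes every model in which the charges are $\pm\frac12$.

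## 5 Mass Matrices Without Exceptional Couplings

In unified and supersymmetric theories the couplings are related to each other, so they could lie in the exceptional set. For some textures we can show that this set is empty. Assume in this section that all $f_{\alpha\beta}\ge0$ and that all allowed couplings are non-zero.

Join two components of $x$ when $B$ couples them. We call the mass matrix a *chain* if the resulting graph is a path. This happens when $G$ is a path, or a path with a loop at one end. The one-generation seesaw and inverse seesaw are examples.

We call it a *ring* if the graph is a cycle and, with the components numbered in order around it,

$$
(-1)^{k-1}B_{12}B_{23}\cdots B_{2k,1}>0\qquad\text{at }r=\infty .
\tag{16}
$$

In both cases, constant phase rotations make $A$ real with $A_{i,i+1}\ge0$. For a ring we also have $(-1)^{k-1}A_{1,2k}\ge0$. The positivity we use below is that of totally positive differential systems [16], whose link with transversality is known in dynamical systems [17].

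The $k\times k$ minors of $k$ solutions obey a linear equation, with a matrix $A^{[k]}$. Its off-diagonal entries connect sets of rows which differ by moving one row to a neighbouring position. They equal $A_{i,i+1}$, or $(-1)^{k-1}A_{1,2k}$ for the move which closes a ring. All of them are non-negative.

Call a $k$-plane non-negative if it has a basis whose minors are all real and non-negative. Such planes remain non-negative as $r$ increases, and they form a compact set.

At $r=\infty$ the matrix $A^{[k]}$ is symmetric, non-negative and irreducible. Its top eigenvector is the wedge product of the $k$ eigenvectors of $A(\infty)$ with positive eigenvalues. By the Perron–Frobenius theorem its entries are strictly positive, so it has a positive overlap with every non-negative plane. Thus every such plane is complementary to the negative eigenspace of $A(\infty)$. By compactness, there is a large radius $r_1$ at which every non-negative plane is complementary to $\mathcal D$.

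Choose a set $S'$ of $k$ components which either contains $S$ or is contained in it. Propagate the coordinate planes belonging to $S$ and $S'$ from $r_0$ to $r_1$, and let $r_0\to0$.

In terms of the Levinson basis, the first plane is the graph of a matrix with entries $o(1)\,r_0^{\gamma_i-\gamma_j}$, where $i\in S$ and $j\notin S$. It therefore tends to $\mathcal R$. The second plane is non-negative, so along a subsequence it tends to a non-negative plane $\mathcal R'$, which is complementary to $\mathcal D$.

If $\nu\le0$ then $\mathcal R\subset\mathcal R'$, and so $N_L(l)=0$. If $\nu\ge0$ then $\mathcal R\supset\mathcal R'$, and so $N_R(l)=0$. In both cases $\delta(l)=0$. We conclude:

> For chains and rings with non-negative profiles, (5) is exact for all couplings, charges and gauge profiles.

Exponential convergence of the profiles was not used here. The result also holds for global strings, where $Q$ is constant and $f_{\alpha\beta}\to1$.

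## 6 Zero Modes on SO(10) and Supersymmetric Strings

### 6.1 Neutrinos on the Abelian SO(10) String

After the electroweak phase transition, the mass matrix of one generation of $(\nu^c,\nu)$ is [7]

$$
M=\begin{pmatrix}m_G\,f\,e^{in_s\theta}&m_u\,h_u\,e^{im\theta}\\ m_u\,h_u\,e^{im\theta}&0\end{pmatrix},
$$

where $n_s$ and $m$ are the winding numbers of the two Higgs fields. This is a chain. For any non-negative profiles and any non-zero masses, there are exactly $2|m|$ real zero modes.

The $n_s=1$ string has $m=0$. The loss of its neutrino zero mode, predicted in refs. [6, 7], therefore cannot be avoided by any choice of these parameters. With three generations and independent couplings, section 3 gives $6|m|$ modes for almost all couplings.

Now take $n_s=1$ and one generation, and fill the empty entry with a triplet mass $m_Lf_L(r)e^{-i\theta}$, where $f_L\geq0$. The charges are $\pm\frac12$, so (5) predicts no zero modes. The true count depends on the phase-invariant ratio $\omega=m_Lm_G/m_u^2$.

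- If $\omega<0$, the matrix is a ring and there are no zero modes.
- For almost all complex couplings, and almost all real couplings with $0<\omega<1$, there are also none.
- If $\omega>1$, the matrix can be made real and definite at infinity. By (15), there is at least one left mover and one right mover.

In the last case a zero mode survives even though every fermion couples to a Higgs field which does not wind. This is an exception to the criterion for the loss of zero modes in ref. [7]. It also shows that "almost all" cannot be replaced by "all" in section 3.5.

### 6.2 The F-term String

For the $F$-term string of refs. [7, 18], the Dirac mass matrix linking $(\psi_+,\psi_-)$ to $(\psi_0,\lambda)$ has radial part

$$
\eta f(r)\begin{pmatrix}-c&ig/\sqrt2\\-c&-ig/\sqrt2\end{pmatrix},
$$

in the notation of ref. [7]. Supersymmetry relates the entries, so section 3 does not apply directly. However, the product around the cycle is $-c^2g^2\eta^4/2$, and so (16) holds with $k=2$.

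Hence $N_L=N_R=2|n_s|$ for all non-zero $c$ and $g$, whether or not the string is in the Bogomolnyi limit. For $|n_s|=1$, this proves that the modes generated by supersymmetry transformations are the only ones.

## 7 Conclusions

We have turned the lower bounds of refs. [6, 7] into an exact count for almost all couplings on a given string. The results are collected below, with $N^0$ given by (5).

| Mass matrix | Couplings | Zero modes of each chirality |
|---|---|---|
| Any connected texture | All | Between $N^0$ and $N^0+n(\Delta+1)$ |
| Any connected texture | Almost all complex | Exactly $N^0$ |
| Chain or ring, non-negative profiles | All | Exactly $N^0$ |
| Real Majorana, half integer charges | All real | At least (15) |
| Real Majorana, charges $\pm\frac12$ | Almost all real | Exactly (15) |

The absence of zero modes in a seesaw model can now be established without solving the field equations or assuming that the couplings are generic. In CP conserving models with other textures, the charges alone do not determine the count, and the signature of the vacuum mass matrix must also be checked.

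We have assumed flat space, axial symmetry, a diagonal gauge field and fermions which are massive in the vacuum. The gravitating and massless cases of ref. [8] are not covered. For real mass matrices which do not meet the condition at the end of section 4, we have obtained only the bounds (14) and (15).

## References

1. E. Witten, Nucl. Phys. B249 (1985) 557.
2. R. L. Davis and E. P. S. Shellard, Nucl. Phys. B323 (1989) 209.
3. R. Jackiw and P. Rossi, Nucl. Phys. B190 (1981) 681.
4. E. J. Weinberg, Phys. Rev. D24 (1981) 2669.
5. N. Ganoulis and G. Lazarides, Phys. Rev. D38 (1988) 547.
6. S. C. Davis, A. C. Davis and W. B. Perkins, Phys. Lett. B408 (1997) 81.
7. S. C. Davis, *Microphysics of Cosmic Strings in Supersymmetric and Grand Unified Theories*, PhD thesis, Cambridge (1998), hep-ph/0612232.
8. P. Brax, C. van de Bruck, A. C. Davis and S. C. Davis, *Fermionic zero modes of supergravity cosmic strings*, hep-th/0604198.
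9. G. Starkman, D. Stojkovic and T. Vachaspati, *Zero modes of fermions with general mass matrix*, hep-th/0103039.
10. M. Eto, Y. Hamada, R. Jinno, M. Nitta and M. Yamada, JHEP 06 (2024) 062.
11. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), chapter 3.
12. W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978); B. Sandstede, *Stability of travelling waves*, in *Handbook of Dynamical Systems*, vol. 2 (Elsevier, 2002).
13. T. Emmrich, *Chebotarëv's nonvanishing minors for eigenvectors of random matrices and graphs*, arXiv:2304.12075.
14. J. E. Graver and W. B. Jurkat, J. Combin. Theory A15 (1973) 75. See also R. L. Graham, S.-Y. R. Li and W.-C. W. Li, SIAM J. Alg. Disc. Meth. 1 (1980) 8; Y. Filmus, Electron. J. Combin. 23 (2016) P1.23.
15. Y. Nishida, Phys. Rev. D81 (2010) 074004; P. Goswami and B. Roy, arXiv:1211.4023.
16. B. Schwarz, Pacific J. Math. 32 (1970) 203.
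17. G. Fusco and W. M. Oliva, Proc. Roy. Soc. Edinburgh A109 (1988) 231; Y. Wang and D. Zhou, arXiv:1412.1540.
18. S. C. Davis, A. C. Davis and M. Trodden, Phys. Lett. B405 (1997) 257.
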